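# A short proof of Neretin's classification for isometry groups of ultrametric Urysohn spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neretin classified the unitary representations of the isometry group of an ultrametric Urysohn space and proved that this group has type I. We give a short direct proof for every distance set. The operators that swap a fixed ball with a variable sibling converge weakly to a projection. These projections commute, and their joint spectral measure lives on finite configurations of balls. The classification is read off from this measure. We also prove Neretin's conjecture on open subgroups.

## 1. The theorem

Let $\Lambda\subset(0,\infty)$ be nonempty and at most countable. We use the standard model of the ultrametric Urysohn space with distance set $\Lambda$ ([GS], [N, §1.3]). It is the set $U$ of functions $x:\Lambda\to\mathbb Z$ whose support meets each $[\varepsilon,\infty)$, $\varepsilon>0$, in a finite set, with
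$$d(x,y)=\max\{\lambda: x(\lambda)\ne y(\lambda)\}\qquad(x\neq y).$$
Let $G$ be its isometry group, with the topology of pointwise convergence. As in [N], representations are unitary and strongly continuous, and Hilbert spaces are separable.

A *ball* is an open or closed ball of radius $r\in(0,\infty]$, regarded as a subset of $U$. Thus $U$ is a ball, and points are balls exactly when $\inf\Lambda>0$. The "perfect balls" of [N] are these same sets, each labelled by its least radius. Any two balls are nested or disjoint.

A *configuration* is a nonempty finite set $C$ of pairwise disjoint balls. Let $N_C$ be the group of isometries that permute the balls of $C$, and $G_C$ the subgroup that preserves each of them. Both are open, and $W_C=N_C/G_C$ is finite. For a representation $\nu$ of $W_C$, put
$$\pi_{C,\nu}=\operatorname{Ind}_{N_C}^G\nu .$$

**Theorem** (Neretin [N, Theorem 1.5]).

* **(a)** The irreducible representations of $G$ are, up to equivalence, exactly the $\pi_{C,\nu}$ with $\nu$ irreducible.
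* **(b)** Two of them, $\pi_{C,\nu}$ and $\pi_{C',\nu'}$, are equivalent if and only if some $g\in G$ satisfies $gC=C'$ and $\nu\simeq\nu'(g\,\cdot\,g^{-1})$.
* **(c)** For every representation $\pi$ of $G$, the von Neumann algebra $\pi(G)''$ has type I.
* **(d)** Every representation of $G$ is a direct integral of irreducible representations.

### Previous work

For $|\Lambda|=1$ the group is $S_\infty$ and the theorem is due to Lieberman [L]. Olshanski [O1] reproved it by the semigroup method. If $\Lambda$ is finite or is a sequence tending to $0$, then $G$ falls under Tsankov's classification [T] for oligomorphic groups and their inverse limits. Barritault, Jahel and Joseph [BJJ1, BJJ2] treat the rational Urysohn space and other structures without algebraicity. They note in [BJJ1] that the results there do not overlap with Neretin's.

For general $\Lambda$, the only proof I know is Neretin's. It has four stages.

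1. It constructs a category of double cosets, using amalgams of ultrametric spaces and partial isomorphisms of $\mathbb R$-trees.
2. It proves a multiplicativity theorem for this category, using the classification of representations of $S_\infty$ and of its countable power.
3. It reduces the problem to inverse semigroups of "near-automorphisms" and classifies their representations.
4. It returns to $G$, using Mackey's intertwining criterion and the theory of GCR algebras.

### What is new

The theorem is Neretin's. The proof is new, as is Corollary 4, which was conjectured in [N].

The proof needs none of the four stages above. It assumes no classification theorem, not even Lieberman's, and it does not quote the ultrahomogeneity of $U$. Its core is Proposition 3, whose proof is elementary. Besides Schur's lemma and complete reducibility for finite groups, we use two textbook facts.

**Spectral theorem.** Let $(Q_t)_{t\in T}$ be a countable family of commuting orthogonal projections. There is a unique projection-valued Borel measure $E$ on the compact space $2^T$ of subsets of $T$ such that $E\{R:t\notin R\}=Q_t$ for all $t$. Its values lie in the von Neumann algebra generated by the $Q_t$.

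**Reduction theory** [D, §§8.4–8.5]. A representation of a countable discrete group is a direct integral of irreducible representations. It also has a central decomposition into factor representations, and it has type I if almost all of these do.

Several ideas are borrowed. Weak limits of transpositions are Olshanski's device for the infinite symmetric group ([O2]; see also [Ok, §1.1] and [Ne, §2]). The passage from a spectral measure to an induced representation is Mackey's orbit argument [M]. The nodes defined below correspond to the downward germs of [N].

## 2. Balls and swaps

### Configurations as sets of nodes

The balls are the sets
$$B(x,J)=\{y:d(x,y)\notin J\}=\{y:\ y|_J=x|_J\},$$
where $J=\Lambda\cap[r,\infty)$ or $J=\Lambda\cap(r,\infty)$, with $0<r\le\infty$. Each coordinate outside $J$ takes all integer values on this ball. So the ball determines $J$, which we call its *type*. Isometries preserve types.

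A *node of level* $\lambda\in\Lambda$ is an open ball of radius $\lambda$, that is, a ball of type $\Lambda\cap[\lambda,\infty)$. The set $T$ of nodes is countable. Two distinct nodes of level $\lambda$ are *siblings* if their coordinates above $\lambda$ agree. Every node has infinitely many siblings.

A set $S\subseteq T$ is *upward closed* if every node containing a member of $S$ belongs to $S$. It is a *tree* if, in addition, it has finitely many nodes of each level. The empty set is a tree. Write $G_S$ for the group of isometries that preserve each node of $S$.

For a ball $B=B(x,J)$, let $\widehat B$ be the set of nodes containing $B$. It is the chain of nodes through $x$ with levels in $J$. Hence $B=\bigcap\widehat B$, where the empty intersection is $U$, and the stabilizer of $B$ is $G_{\widehat B}$. Moreover,
$$\widehat B\subseteq\widehat B_1\cup\dots\cup\widehat B_n\quad\Longrightarrow\quad B\supseteq B_i\ \text{ for some } i. \tag{1}$$
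Indeed, the sets $\widehat B\cap\widehat B_i$ are upward closed subsets of a chain. They are therefore nested, and the largest equals $\widehat B$.

For a configuration $C$, put $\widehat C=\bigcup_{B\in C}\widehat B$. Let $\Omega\subseteq 2^T$ be the set of these trees. By (1), $C$ is the set of minimal balls $B$ with $\widehat B\subseteq\widehat C$. So $C\mapsto\widehat C$ is an equivariant bijection onto $\Omega$. The stabilizer of the point $\widehat C\in\Omega$ is $N_C$, and $G_{\widehat C}=G_C$.

Fix a dense sequence $x_1,x_2,\dots$ in $U$. Let $S_n$ be the tree of nodes of level at least $1/n$ that contain one of $x_1,\dots,x_n$. The open subgroups
$$G_{S_n}=\{g: d(gx_i,x_i)<1/n\ \text{ for } i\le n\}$$
form a decreasing base of neighbourhoods of the identity.

**Lemma 1.** (i) A subset of $T$ belongs to $\Omega$ if and only if it is upward closed and contained in some $S_n$. In particular, $\Omega$ is Borel.

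(ii) A $G$-orbit in $\Omega$ contains only finitely many subsets of a given $S_n$.

*Proof.* (i) Every ball contains some $x_i$, and its type is bounded away from $0$. So $\widehat C\subseteq S_n$ for large $n$. Conversely, an upward closed subset of $S_n$ meets the chain of nodes through $x_i$ in a set $\widehat B_i$, where $B_i$ is a ball. It equals $\widehat C$, where $C$ is the set of minimal balls among $B_1,\dots,B_n$.

(ii) Suppose $g\widehat C\subseteq S_n$ and $B\in C$. By (1), $gB$ contains one of $x_1,\dots,x_n$. It also has the same type as $B$. So there are at most $n$ possibilities for $gB$. ∎

*Remark.* In [N], $N_C$ is defined as the stabilizer of the union of $C$. This is the same group. A ball is never a finite union of proper subballs, since some coordinate is constant on each of them and takes all values on the ball. So the members of $C$ are the maximal balls in their union.

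### Swaps

Let $s,t$ be siblings of level $\lambda$. The *swap* $(s\,t)$ exchanges the balls $s$ and $t$ by changing only the coordinate $\lambda$, and fixes all other points.

A swap is an isometry, because it applies to one coordinate a permutation of $\mathbb Z$ that depends only on the higher coordinates. It moves only the nodes contained in $s$ or in $t$. Swaps are involutions, and any three siblings satisfy
$$(s\,t)=(s\,u)(t\,u)(s\,u). \tag{2}$$

**Lemma 2.** For every tree $S$, the swaps $(s\,t)$ with $s,t\notin S$ generate a dense subgroup of $G_S$.

*Proof.* These swaps lie in $G_S$ because $S$ is upward closed.

Let $g\in G_S$, and let $B=B(x,J)$ be a ball. If $gB\ne B$, then $\lambda=d(x,gx)$ lies in $J$. The nodes $s\ni x$ and $t\ni gx$ of level $\lambda$ are siblings, and $gs=t$. So $g$ preserves neither of them, and $s,t\notin S$. Replacing $g$ by $(s\,t)g$ makes $gx$ agree with $x$ at $\lambda$ and changes no other coordinate of $gx$.

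The points $x$ and $gx$ differ at only finitely many coordinates in $J$. Hence finitely many such steps bring $g$ into $G_{S\cup\widehat B}$. Now repeat with $S\cup\widehat B$ in place of $S$ and with another ball. For each $n$ we obtain a product $\gamma$ of the allowed swaps with $\gamma g\in G_{S_n}$. ∎

Taking $S=\varnothing$, we see that the swaps generate a countable dense subgroup $\Gamma$ of $G$. Points of $\Omega$ have open stabilizers, so $G$ and $\Gamma$ have the same orbits in $\Omega$. In particular, these orbits are countable.

## 3. The commuting projections

Let $\pi$ be a representation of $G$ on $H$, and write $g\xi$ for $\pi(g)\xi$. For a tree $S$, let $H_S$ be the space of $G_S$-fixed vectors and $P_S$ the projection onto it. Then $gH_S=H_{gS}$.

The increasing union $\bigcup_n H_{S_n}$ is dense, by a standard argument. Given $\xi$ and $\varepsilon>0$, the orbit $G_{S_n}\xi$ lies within $\varepsilon$ of $\xi$ for large $n$. The unique vector of least norm in its closed convex hull is $G_{S_n}$-fixed and lies within $\varepsilon$ of $\xi$.

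For a node $t$, define
$$K_t=\overline{\operatorname{span}}\ \bigcup\{H_S:\ S\text{ a tree},\ t\notin S\},$$
and let $Q_t$ be the projection onto $K_t$. By definition,
$$gK_t=K_{gt},\qquad\text{and}\qquad K_t\subseteq K_s\ \text{ whenever } s\subseteq t. \tag{3}$$

Below, $u\to\infty$ means that $u$ runs through an enumeration of the siblings of $t$.

**Proposition 3.**

* (i) $\pi((t\,u))\to Q_t$ in the weak operator topology as $u\to\infty$.
* (ii) The projections $Q_t$ commute.
* (iii) $H_S=\bigcap_{t\notin S}K_t$ for every tree $S$.

*Proof.* We begin with two observations.

**(A)** *If $\eta\in K_t$, then $(t\,u)\eta\to\eta$ in norm.*

It suffices to take $\eta\in H_S$ with $t\notin S$. Eventually $u\notin S$, and then $(t\,u)\in G_S$ fixes $\eta$.

**(B)** *Let $\xi\in H_S$, and let $s$ be a node with $s=t$ or $s\notin S$. Then eventually $(t\,u)\xi\in K_s$.*

Eventually $u\notin S$ and $s\not\subseteq u$. The node $(t\,u)s$ is then contained in $u$ if $s\subseteq t$, and equals $s$ otherwise. In both cases it is not in $S$. So the tree $(t\,u)S$ omits $s$, and $(t\,u)\xi\in H_{(t\,u)S}\subseteq K_s$.

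(i) Let $\xi\in H_{S_n}$ and $\eta\in H$. Using (B) with $s=t$, and then (A), we have eventually
$$\langle (t\,u)\xi,\eta\rangle=\langle (t\,u)\xi,Q_t\eta\rangle=\langle\xi,(t\,u)Q_t\eta\rangle\longrightarrow\langle\xi,Q_t\eta\rangle .$$
Such vectors $\xi$ are dense, so (i) follows.

(ii) Let $\xi\in H_S$ with $s\notin S$. By (i) and (B), $Q_t\xi$ is a weak limit of vectors of $K_s$, so it lies in $K_s$. Thus the self-adjoint operator $Q_t$ preserves $K_s$, and hence commutes with $Q_s$.

(iii) The inclusion $\subseteq$ holds by definition. Let $\xi$ belong to the intersection, and let $s,t\notin S$ be siblings. By (2) and (A),
$$\|(s\,t)\xi-\xi\|\le 2\|(s\,u)\xi-\xi\|+\|(t\,u)\xi-\xi\|\longrightarrow0 .$$
So $(s\,t)$ fixes $\xi$. By Lemma 2, $\xi\in H_S$. ∎

Let $E$ be the joint spectral measure of the $Q_t$ on $2^T$, so that $E\{R:t\notin R\}=Q_t$. By (i), its values lie in $\pi(G)''$. By (3) and the uniqueness of $E$,
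$$\pi(g)E(A)\pi(g)^{-1}=E(gA)\qquad\text{for Borel } A\subseteq 2^T. \tag{4}$$
Part (iii) says that
$$P_S=E\{R:R\subseteq S\}\qquad\text{for every tree } S. \tag{5}$$

For $s\subseteq t$, (3) gives $E\{R:s\in R,\ t\notin R\}=(1-Q_s)Q_t=0$. So almost every $R$ is upward closed. Since $P_{S_n}\uparrow1$, (5) shows that almost every $R$ lies in some $S_n$. By Lemma 1(i),
$$E(\Omega)=1. \tag{6}$$

## 4. Proof of the theorem

### Step 1. Induced representations

Let $S=\widehat C$, and let $\nu$ be any representation of $W_C$. By the definition of induction from an open subgroup, $\pi\simeq\pi_{C,\nu}$ means that there is an orthogonal decomposition
$$H=\bigoplus_{R\in G\cdot S}V_R,\qquad gV_R=V_{gR},\qquad N_C\text{ acts on }V_S\text{ by }\nu. \tag{7}$$
Put $V_R=0$ for $R$ outside the orbit of $S$. We compute $Q_t\xi$ for $\xi\in V_R$.

* If $t\notin R$, then $Q_t\xi=\xi$, because $V_R\subseteq H_R$.
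* If $t\in R$, the trees $(t\,u)R$ with $u\notin R$ are pairwise distinct, because at the level of $t$ the swap just replaces $t$ by $u$. The vectors $(t\,u)\xi$ are then pairwise orthogonal, so $Q_t\xi=0$ by Proposition 3(i).

Thus $V_R$ is exactly the joint eigenspace on which $Q_t=0$ for $t\in R$ and $Q_t=1$ for $t\notin R$.

By Proposition 3(i), an intertwiner from $\pi_{C,\nu}$ to $\pi_{C',\nu'}$ also intertwines the projections $Q_t$. So it maps each $V_R$ into the corresponding space $V'_R$. It therefore vanishes unless $C$ and $C'$ lie in the same orbit.

If they lie in the same orbit, we may assume $C=C'$, since translating $(C,\nu)$ by an element of $G$ only changes the base point in (7). Restriction to $V_S$ is then a bijection
$$\operatorname{Hom}_G(\pi_{C,\nu},\pi_{C,\nu'})\longrightarrow\operatorname{Hom}_{W_C}(\nu,\nu').$$
Its inverse sends $L$ to the operator $g\xi\mapsto gL\xi$, where $\xi\in V_S$. By Schur's lemma, $\pi_{C,\nu}$ is irreducible when $\nu$ is, and **(b)** holds.

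### Step 2. Factor representations

We first separate the orbits in $\Omega$ by a Borel function. Enumerate $T=\{t_1,t_2,\dots\}$ and put
$$f(R)=\min\{n:R\subseteq S_n\}+\sum_{k:\ t_k\in R}3^{-k}\qquad(R\in\Omega).$$
This function is Borel and injective. By Lemma 1(ii), it attains a minimum on each orbit. Hence
$$\varphi(R)=\min_{\gamma\in\Gamma}f(\gamma R)$$
is a Borel function whose nonempty level sets are exactly the orbits.

Let $\pi$ be a factor representation, which means that $\pi(G)''$ has trivial centre. By (4), each projection $E\{\varphi\le a\}$ is central in $\pi(G)''$, so it is $0$ or $1$. With (6), this gives $E\{\varphi=a\}=1$ for some $a$. So $E$ is concentrated on a single countable orbit $G\cdot S$, where $S=\widehat C$.

Put $V_R=E(\{R\})H$. Then $H=\bigoplus_{R\in G\cdot S}V_R$. We have $gV_R=V_{gR}$ by (4), and $G_C$ acts trivially on $V_S$ by (5). This is (7), so $\pi\simeq\pi_{C,\nu}$ for some representation $\nu$ of the finite group $W_C$.

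Write $\nu$ as a direct sum of irreducible representations $\nu_i$. Then $\pi$ is the direct sum of the $\pi_{C,\nu_i}$, which are irreducible by Step 1. Irreducible representations are factor representations, so this proves **(a)**.

A factor representation with an irreducible subrepresentation is a multiple of it. Hence *every factor representation of $G$ has type I*.

### Step 3. General representations

Since $G$ is not locally compact, we apply reduction theory to $\Gamma$. Let $\pi$ be any representation of $G$, and let
$$\pi|_\Gamma=\int^\oplus\rho_z\,d\mu(z)\qquad\text{on}\qquad H=\int^\oplus H(z)\,d\mu(z)$$
be any direct integral decomposition. We show that it extends to $G$.

Choose a dense sequence $(\xi_k)$ in $H$ such that each $\xi_k$ is fixed by an open subgroup $O_k$. Recall that $\Gamma$ is countable. Outside one null set, therefore, the vectors $\xi_k(z)$ span a dense subspace of $H(z)$, and $\xi_k(z)$ is fixed by $\rho_z(\Gamma\cap O_k)$ for all $k$.

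Let $g\in G$, and take $\gamma_j\in\Gamma$ with $\gamma_j\to g$. For each $k$, both $\gamma_i^{-1}\gamma_j$ and $\gamma_i\gamma_j^{-1}$ lie in $O_k$ for large $i,j$. So the two sequences $\rho_z(\gamma_j)^{\pm1}\xi_k(z)$ are eventually constant. Hence $\rho_z(\gamma_j)$ converges strongly to a unitary operator $\pi_z(g)$. Interlacing two sequences shows that the limit depends only on $g$.

The map $\pi_z$ is a homomorphism, because multiplication of unitaries is strongly continuous. It is continuous, because $\pi_z(O_k)$ fixes $\xi_k(z)$. The field $z\mapsto\pi_z(g)$ is a pointwise limit of measurable fields, and dominated convergence gives
$$\pi(g)=\int^\oplus\pi_z(g)\,d\mu(z).$$
Since $\Gamma$ is dense, $\pi_z(G)''=\rho_z(\Gamma)''$ and $\pi(G)''=\pi(\Gamma)''$.

Applying this to a decomposition of $\pi|_\Gamma$ into irreducible representations gives **(d)**.

Now apply it to the central decomposition of $\pi|_\Gamma$. Almost every $\pi_z$ is a factor representation of $G$, and so has type I by Step 2. Hence $\pi(G)''=\pi(\Gamma)''$ has type I. This is **(c)**, and the theorem is proved. ∎

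## 5. Consequences

Nothing in this section is needed for the theorem.

**The other two forms of the classification.** An irreducible $\nu$ occurs in the regular representation of $W_C$. Also, $G/G_C$ is an orbit in $\prod_{B\in C}G\cdot B$. Therefore
$$\pi_{C,\nu}\subseteq\ell^2(G/G_C)\subseteq\bigotimes_{B\in C}\ell^2(G\cdot B).$$
These are Theorems 1.5°° and 1.5° of [N], the latter read for irreducible representations.

**Open subgroups.** The next statement is the conjecture at the end of §6 of [N].

**Corollary 4.** Every open subgroup $O$ of $G$ satisfies $G_C\subseteq O\subseteq N_C$ for some configuration $C$.

*Proof.* The vector $\xi=\delta_O\in\ell^2(G/O)$ has stabilizer $O$. Put $S=\{t:\xi\notin K_t\}$. By (3), $S$ is upward closed and $O$-invariant. Choose $n$ with $G_{S_n}\subseteq O$. Then $\xi\in H_{S_n}$, so $S\subseteq S_n$. By Lemma 1(i), $S=\widehat C$ for some $C$, and hence $O\subseteq N_C$. Proposition 3(iii) gives $\xi\in H_S$, which means $G_C\subseteq O$. ∎

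**Multiplicativity.** By (5),
$$P_SP_{S'}=P_{S\cap S'}\qquad\text{for all trees } S,S'. \tag{8}$$
This is the analogue for $G$ of the dissociation property of [BJJ1]. It also yields the multiplicativity theorem [N, Theorem 1.3(a)], on which the original proof rests.

For a nonempty finite set $X\subset U$, let $[X]$ be the tree of nodes that meet $X$. Then $G_{[X]}$ is the pointwise stabilizer of $X$.

**Corollary 5** (Neretin). Let $X,Y,Z\subset U$ be nonempty and finite. Suppose that $g,h,k\in G$ satisfy
$$d(kx,z)=\min_{y\in Y}\max\big(d(gx,y),\,d(hy,z)\big)\qquad(x\in X,\ z\in Z).$$
Then $P_{[Z]}\pi(h)P_{[Y]}\pi(g)P_{[X]}=P_{[Z]}\pi(k)P_{[X]}$ in every representation $\pi$.

*Proof.* By (8) and the identity $P_S\pi(g)=\pi(g)P_{g^{-1}S}$, the two sides are $\pi(hg)P_R$ and $\pi(k)P_{R'}$, where
$$R=[X]\cap g^{-1}[Y]\cap(hg)^{-1}[Z],\qquad R'=[X]\cap k^{-1}[Z].$$
Let $s\ni x$ and $t\ni z$ be nodes of level $\lambda$, with $x\in X$ and $z\in Z$. Then $ks=t$ if and only if $d(kx,z)<\lambda$. By hypothesis, this holds if and only if some $y\in Y$ satisfies $y\in gs$ and $hy\in t$. That in turn says that $gs\in[Y]$ and $hgs=t$. Hence $R=R'$ and $k^{-1}hg\in G_R$, so the two sides agree. ∎

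## References

[BJJ1] R. Barritault, C. Jahel, M. Joseph, *Unitary representations of the isometry groups of Urysohn spaces*, arXiv:2410.01725.

[BJJ2] R. Barritault, C. Jahel, M. Joseph, *On dissociated infinite permutation groups*, arXiv:2504.14057.

[D] J. Dixmier, *C\*-algebras*, North-Holland, 1977.

[GS] S. Gao, C. Shao, *Polish ultrametric Urysohn spaces and their isometry groups*, Topology Appl. 158 (2011), 492–508.

[L] A. Lieberman, *The structure of certain unitary representations of infinite symmetric groups*, Trans. Amer. Math. Soc. 164 (1972), 189–198.

[M] G. W. Mackey, *The Theory of Unitary Group Representations*, University of Chicago Press, 1976.

[N] Yu. A. Neretin, *Groups of isometries of ultrametric Urysohn spaces and their unitary representations*, arXiv:2212.02607.

[Ne] N. Nessonov, *Any nonsingular action of the full symmetric group is isomorphic to an action with invariant measure*, arXiv:1811.05802.

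[Ok] A. Okounkov, *On the representations of the infinite symmetric group*, arXiv:math/9803037.

[O1] G. I. Olshanski, *Unitary representations of the infinite symmetric group: a semigroup approach*, in Representations of Lie Groups and Lie Algebras, Akadémiai Kiadó, 1985, 181–197.

[O2] G. I. Olshanski, *Unitary representations of $(G,K)$-pairs connected with the infinite symmetric group $S(\infty)$*, Leningrad Math. J. 1 (1990), 983–1014.

[T] T. Tsankov, *Unitary representations of oligomorphic groups*, Geom. Funct. Anal. 22 (2012), 528–555.
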